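\documentclass[reqno, 10pt]{amsart}

\usepackage[top=4cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ph}{\varphi}
\newcommand{\lc}{\lambda_{crit}^H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Proof of the Semi-Relativistic Hartree Rate]{A Short Proof of the $1/N$ Rate of Convergence towards Semi-Relativistic Hartree Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J.~O.~Lee proved that the one-particle marginal density of $N$ gravitating semi-relativistic Bosons, started from a factorized $H^1$ state, differs from the Hartree projection by $O(N^{-1})$ in trace norm. His result holds for all subcritical couplings and, with a vanishing cutoff in the interaction, for all other couplings. We derive both cases from one Gronwall estimate for one counting functional, which gives $k$ excited particles the weight $(k+1)^3$ if $k$ is even and $(k+1)^3+N$ if $k$ is odd. The proof uses no Fock space, no auxiliary dynamics, and no many-body energy estimate. It also relaxes the condition on the cutoff from $\alpha_N \leq N^{-4}$ to $\alpha_N \leq N^{-1}$.
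\end{abstract}

\maketitle

\section{Introduction}

A Boson star is modeled by $N$ Bosons in $\bR^3$ with relativistic kinetic energy and Newtonian attraction. In the mean-field scaling, its Hamiltonian on the space $L^2(\bR^{3N})_s$ of permutation symmetric functions is
\begin{equation} \label{H}
H_N^{\alpha} = \sum_{j=1}^N (1-\Delta_j)^{1/2} - \frac{\lambda}{N} \sum_{i<j}^N \frac{1}{|x_i-x_j|+\alpha}, \qquad H_N := H_N^0,
\end{equation}
where $\lambda \in \bR$ is the coupling constant and $\alpha \geq 0$ is a cutoff. By a theorem of Lieb and Yau \cite{LY}, there are numbers $\lambda_{crit}(N)$, converging to a limit $\lc \in (0,\infty)$, such that $H_N$ is bounded below for $\lambda < \lambda_{crit}(N)$ and unbounded below for $\lambda > \lambda_{crit}(N)$. When $H_N$ is bounded below, we identify it with its Friedrichs extension. For $\lambda \geq \lc$, the dynamics is defined with a cutoff $\alpha = \alpha_N > 0$ that tends to zero.

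The evolution $\psi_{N,t}^{\alpha} = e^{-itH_N^{\alpha}} \ph^{\otimes N}$ of a factorized state is to be compared with the solution of the semi-relativistic Hartree equation
\begin{equation} \label{Hartree}
i \partial_t \ph_t = (1-\Delta)^{1/2} \ph_t - \lambda \Big( \frac{1}{|\cdot|} * |\ph_t|^2 \Big) \ph_t, \qquad \ph_0 = \ph, \quad \|\ph\|_2 = 1.
\end{equation}
Lenzmann \cite[Theorems 1--3]{Len} showed that, for $\ph \in H^s$ with $s \geq 1/2$, this equation has a unique maximal solution in $C(I;H^s) \cap C^1(I;H^{s-1})$. The $L^2$ norm is conserved, the $H^s$ norm diverges at any finite endpoint of $I$, and $I = \bR$ if $\lambda < \lc$. The comparison is made through the one-particle marginal density
\begin{equation}
\gamma_{N,t}^{\alpha,(1)} := \Tr_{2,\dots,N} |\psi_{N,t}^{\alpha}\rangle \langle \psi_{N,t}^{\alpha}|, \qquad \gamma_{N,t}^{(1)} := \gamma_{N,t}^{0,(1)}.
\end{equation}

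For $\lambda < 4/\pi$, the trace norm convergence of $\gamma_{N,t}^{(1)}$ to $|\ph_t\rangle\langle\ph_t|$ is due to Elgart and Schlein \cite{ES}, and the rate $N^{-1/2}$ to Knowles and Pickl \cite{KP}. Michelangeli and Schlein \cite{MS} obtained the rate $N^{-1/2}$ in the supercritical regime, before blowup. Lee \cite{Lee} then reached the rate $N^{-1}$ in both regimes. More recently, a bound of order $N^{-1/2}$ that is uniform in time was proved in \cite{BDFGL} for bounded integrable interactions and dispersing Hartree solutions.

For non-relativistic particles, Rodnianski and Schlein \cite{RS} proved the rate $N^{-1/2}$ by means of coherent states. Pickl \cite{P} introduced an elementary counting method that gives the same rate; see also \cite{KP}. The rate $N^{-1}$ was established in \cite{ErS} for bounded potentials and in \cite{CLS, CLL} for singular ones. Mitrouskas, Petrat, and Pickl \cite{MPP} obtained it without coherent states, by combining the counting method with a norm approximation of the wave function. Their argument is the closest to ours.

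The purpose of this paper is to give a short proof of the two main theorems of \cite{Lee}. The first one concerns the subcritical case.

\begin{thm} \label{thm1}
Let $\lambda < \lc$ and $\ph \in H^1(\bR^3)$ with $\|\ph\|_2 = 1$, and put $\nu(t) := \sup_{|s| \leq |t|} \|\ph_s\|_{H^1}$. There is a constant $C$, depending only on $\lambda$, such that
\begin{equation}
\Tr \Big| \gamma_{N,t}^{(1)} - |\ph_t\rangle\langle\ph_t| \Big| \leq \frac{C e^{K|t|}}{N}, \qquad K = 170 |\lambda| \nu(t)^2,
\end{equation}
for all $t \in \bR$ and all $N$ for which $H_N$ is bounded below.
\end{thm}

\begin{rem}
The statement in \cite{Lee} lists only $\lambda$ and $\nu(t)$ as parameters of the constant. The bound proved there has the form $Ce^{K|t|}/N$, as above. Some explicit dependence on $t$ is unavoidable, as we show in Proposition \ref{time}.
\end{rem}

The second theorem allows any coupling, in particular $\lambda \geq \lc$. The cutoff appears only in the many-body dynamics.

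\begin{thm} \label{thm2}
Let $\lambda \in \bR$, $0 < \alpha_N \leq N^{-1}$, and $\ph \in H^1(\bR^3)$ with $\|\ph\|_2 = 1$. Suppose that the solution of \eqref{Hartree} exists on $[-T,T]$, with
\begin{equation} \label{kappa}
\kappa := \sup_{|t| \leq T} \|\ph_t\|_{H^{1/2}} < \infty.
\end{equation}
Then, for all $N$ and all $|t| \leq T$,
\begin{equation}
\Tr \Big| \gamma_{N,t}^{\alpha_N,(1)} - |\ph_t\rangle\langle\ph_t| \Big| \leq \frac{C}{N},
\end{equation}
where $C$ depends only on $\lambda$, $\|\ph\|_{H^1}$, $T$, and $\kappa$.
\end{thm}

\begin{rem}
In \cite{Lee}, the cutoff is required to satisfy $\alpha_N \leq N^{-4}$.
\end{rem}

To explain the proof, call a particle excited if its state is orthogonal to $\ph_t$. A bound on the mean number of excitations shows that the diagonal blocks of $\gamma_{N,t}^{\alpha,(1)} - |\ph_t\rangle\langle\ph_t|$ are $O(N^{-1})$, but it gives only $O(N^{-1/2})$ for the off-diagonal blocks. These blocks couple even and odd numbers of excitations. The missing factor $N^{-1/2}$ is therefore gained if the odd part of the wave function has norm $O(N^{-1/2})$.

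The role of parity is well known. In \cite{Lee} and \cite{MPP}, it is exploited by constructing a second many-body evolution that conserves parity exactly, proving moment bounds for both evolutions, and comparing the two. The comparison in \cite{MPP} uses an energy estimate and $H^2$ data; a remark there indicates that a different auxiliary Hamiltonian avoids both. The proof in \cite{Lee} also passes from coherent to factorized states by estimating Laguerre polynomials. It handles the cutoff through a bound on $H_N^2$ and a regularized Hartree equation.

We put the parity into the weight of the counting functional instead. With $\N$ denoting the number of excitations, we show that the expectation $F(t)$ of
\[
(\N+1)^3 + N \cdot \mathbf{1}(\N \text{ is odd})
\]
satisfies a closed Gronwall inequality along the \emph{exact} dynamics, and that the trace distance is at most $4F(t)/N$. No second evolution is needed. The Coulomb singularity between two excited particles, which is the hard term to control near and above the critical coupling, conserves $\N$ and drops out of the derivative of $F$.

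Weighted counting functionals and the projection calculus used below come from \cite{P, KP}. The two parts of $F$ correspond to conditions that \cite[Assumptions A.2]{MPP} imposes on the initial state. Sorting the generator by the change in $\N$ is standard in moment bounds; see \cite{GRP} for a recent example with exponential weights. What appears to be new is the direct propagation of the combined weight.

The paper has the following plan. Section \ref{sec:reg} formulates one estimate, Proposition \ref{main}, that covers both theorems. Section \ref{sec:exc} defines $F$. Section \ref{sec:main} deduces the main results from two lemmas on $F$, which are proved in Section \ref{sec:est}. Section \ref{sec:dyn} contains a standard $H^1$ bound for \eqref{Hartree} and the discussion of the time dependence.

\begin{rem}
We write $\|\cdot\|_p$ for the norm of $L^p(\bR^3)$, and $\|\cdot\|$ for the norm of $L^2(\bR^{3N})$ and for operator norms. We set $\|f\|_{H^s} = \|(1-\Delta)^{s/2} f\|_2$. Scalar products are antilinear in the first argument. The results quoted from \cite{LY, Len} serve only to define the two dynamics. Apart from them, the proofs of the theorems use the Sobolev and Hardy--Littlewood--Sobolev inequalities, and the inequalities of Hardy and Kato: for $x \in \bR^3$,
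\begin{equation} \label{HK}
\int dy \, \frac{|f(y)|^2}{|x-y|^2} \leq 4 \|\nabla f\|_2^2, \qquad \int dy \, \frac{|f(y)|^2}{|x-y|} \leq \frac{\pi}{2} \|f\|_{H^{1/2}}^2.
\end{equation}
\end{rem}

\section{Regularization of the Interaction} \label{sec:reg}

We treat $\alpha = 0$ and $\alpha > 0$ together. For fixed $\lambda$, call $(N,\alpha)$ \emph{admissible} if $N \geq 2$, $0 \leq \alpha \leq N^{-1}$, and the quadratic form of \eqref{H} is bounded below and closed on $H^{1/2}(\bR^{3N})_s$. The last condition is automatic for $\alpha > 0$, since the interaction is then bounded.

If $\lambda < \lc$, then $(N,0)$ is admissible for all $N$ larger than some $N_0 = N_0(\lambda)$. Indeed, the interaction is a bounded form on $H^{1/2}$ by Kato's inequality. It is thus enough that $H_N - \varepsilon \K$ be bounded below for some $\varepsilon > 0$, where $\K$ is the kinetic energy. This is clear for $\lambda \leq 0$. For $\lambda > 0$ and large $N$, choose $\lambda' \in (\lambda, \lambda_{crit}(N))$ and write $H_N = (1-\lambda/\lambda') \K + (\lambda/\lambda') H_N'$, where $H_N'$ has coupling $\lambda'$ and is bounded below.

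By Hardy's inequality, $\ph^{\otimes N}$ lies in the operator domain of $H_N^{\alpha}$ when $\ph \in H^1$. Hence, for admissible $(N,\alpha)$, the function $\psi_{N,t}^{\alpha}$ belongs to $H^{1/2}(\bR^{3N})_s$ and is continuously differentiable in $t$ with values in $L^2$.

For an $H^1$ solution $\ph_t$ of \eqref{Hartree}, set
\begin{equation}
V(x) := -\Big(1-\frac{1}{N}\Big) \frac{\lambda}{|x|+\alpha}, \qquad U_t := -\frac{\lambda}{|\cdot|} * |\ph_t|^2, \qquad \Lambda_t := |\lambda| \, \|\ph_t\|_{H^1}^2.
\end{equation}
The size of the cutoff matters only in the following lemma.

\begin{lem} \label{potential}
If $0 \leq \alpha \leq N^{-1}$, then
\begin{equation}
\|U_t\|_{\infty} \leq \Lambda_t, \qquad \big\| V^2 * |\ph_t|^2 \big\|_{\infty} \leq \Lambda_t^2, \qquad \big\| V * |\ph_t|^2 - U_t \big\|_{\infty} \leq \frac{5\Lambda_t}{N}.
\end{equation}
\end{lem}

\begin{proof}
We have $2\|\nabla \ph_t\|_2 \leq 1 + \|\nabla \ph_t\|_2^2 = \|\ph_t\|_{H^1}^2$, so Hardy's inequality gives $\lambda^2 |\cdot|^{-2} * |\ph_t|^2 \leq \Lambda_t^2$. This proves the second bound and, by the Schwarz inequality, the first. Moreover,
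\[
\Big| V(x) + \frac{\lambda}{|x|} \Big| \leq \frac{|\lambda|}{N|x|} + \frac{|\lambda| \alpha}{|x|^2}.
\]
The convolution of the right side with $|\ph_t|^2$ is at most $\Lambda_t/N + 4\alpha \Lambda_t$.
\end{proof}

Both theorems are consequences of the next statement.

\begin{prop} \label{main}
Let $(N,\alpha)$ be admissible and let $\ph \in H^1(\bR^3)$ with $\|\ph\|_2 = 1$. As long as the $H^1$ solution of \eqref{Hartree} exists,
\begin{equation}
\Tr \Big| \gamma_{N,t}^{\alpha,(1)} - |\ph_t\rangle\langle\ph_t| \Big| \leq \frac{4}{N} \exp \Big( 170 \Big| \int_0^t ds \, \Lambda_s \Big| \Big).
\end{equation}
\end{prop}

\section{Excitation Number Representation} \label{sec:exc}

We work under the assumptions of Proposition \ref{main}. We abbreviate $\psi = \psi_{N,t}^{\alpha}$ and $\gamma = \gamma_{N,t}^{\alpha,(1)}$, and we usually suppress $t$.

Let $p = |\ph_t\rangle\langle\ph_t|$ and $q = 1-p$. A subscript $j$ on a one-particle operator means that it acts on the variable $x_j$. The number of excitations is $\N = \sum_{j=1}^N q_j$, and its spectral projections are
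\begin{equation} \label{Pk}
P_k = \sum_{\substack{A \subset \{1,\dots,N\} \\ |A| = k}} \; \prod_{j \in A} q_j \prod_{j \notin A} p_j, \qquad k = 0, \dots, N.
\end{equation}
Put $\chi_k := P_k \psi$ and $a_k := \|\chi_k\|$, so that $\psi = \sum_k \chi_k$ is an orthogonal sum of symmetric functions. Since $\ph_t \in H^1$, the operators $p_j$, $q_j$, and $P_k$ are bounded on $H^{1/2}(\bR^{3N})$. By symmetry, $q_1$ and $q_1 q_2$ have the same expectations in $\chi_k$ as $\N/N$ and $\N(\N-1)/(N(N-1))$, respectively. Thus
\begin{equation} \label{count}
\|q_1 \chi_k\| = \sqrt{\frac{k}{N}} \, a_k, \qquad \|q_1 q_2 \chi_k\| \leq \frac{k}{N} \, a_k.
\end{equation}

The counting functional is
\begin{equation} \label{F}
F(t) := \sum_{k=0}^N w_k a_k^2, \qquad
w_k := \begin{cases} (k+1)^3 & \text{if $k$ is even,} \\ (k+1)^3 + N & \text{if $k$ is odd.} \end{cases}
\end{equation}
Both $w_k$ and $w_{k-1}$ are at least $k^3$, and one of them is at least $N$. Also, $w_k w_{k-2} \geq (k^2-1)^3$. Hence
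\begin{equation} \label{lower}
\sqrt{w_k w_{k-1}} \geq \max \big\{ k^3, \sqrt{N} k^{3/2} \big\} \quad (k \geq 1), \qquad \sqrt{w_k w_{k-2}} \geq \frac{k^3}{2} \quad (k \geq 2).
\end{equation}
Finally, the Schwarz inequality gives
\begin{equation} \label{Schwarz}
\sum_{k=d}^N \sqrt{w_k w_{k-d}} \, a_k a_{k-d} \leq F, \qquad d = 1, 2.
\end{equation}

\section{Proof of Main Results} \label{sec:main}

We need two properties of $F$. Their proofs are in Section \ref{sec:est}.

\begin{lem} \label{trace}
We have $\Tr |\gamma - p| \leq 4F/N$.
\end{lem}

\begin{lem} \label{growth}
The function $F$ is continuously differentiable, and $|F'(t)| \leq 170 \Lambda_t F(t)$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{main}]
At $t = 0$ we have $\psi = \chi_0$, so $F(0) = 1$. Lemma \ref{growth} and Gronwall's lemma give $F(t) \leq \exp ( 170 | \int_0^t ds \, \Lambda_s | )$. Now apply Lemma \ref{trace}.
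\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The trace distance never exceeds $2$. We may therefore assume $N > N_0(\lambda)$ in Theorem \ref{thm1}, taking $C = \max\{4, 2N_0\}$, and $N \geq 2$ in Theorem \ref{thm2}. Proposition \ref{main} then applies. For Theorem \ref{thm1}, use $\Lambda_s \leq |\lambda| \nu(t)^2$ for $|s| \leq |t|$. For Theorem \ref{thm2}, Lemma \ref{regularity} below bounds $\Lambda_s$ on $[-T,T]$ in terms of $\lambda$, $\|\ph\|_{H^1}$, $T$, and $\kappa$.
\end{proof}

\section{Estimates on the Counting Functional} \label{sec:est}

On symmetric functions, the difference between the many-body and the mean-field generators is described by the real function
\begin{equation}
Z(x_1,x_2) := V(x_1-x_2) - U_t(x_1) - U_t(x_2).
\end{equation}
By Kato's inequality, multiplication by $Z$ is a bounded form on $H^{1/2}(\bR^{3N})$. Hence
\begin{equation}
M_{k,\ell} := N \langle \chi_k, Z \chi_{\ell} \rangle, \qquad 0 \leq k, \ell \leq N,
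\end{equation}
is a well-defined Hermitian matrix. We will not need any bound on its diagonal.

\begin{lem} \label{matrix}
We have $M_{k,\ell} = 0$ for $|k-\ell| > 2$, and
\begin{equation}
|M_{k,k-1}| \leq 16 \Lambda \frac{k^{3/2}}{\sqrt{N}} \, a_k a_{k-1}, \qquad |M_{k,k-2}| \leq 3 \Lambda k \, a_k a_{k-2}.
\end{equation}
\end{lem}

\begin{proof}
For $g = V$ or $g = V^2$, we have $p_2 \, g(x_1-x_2) \, p_2 = (g * |\ph_t|^2)(x_1) \, p_2$. The case $g = V^2$ and Lemma \ref{potential} give $\|V(x_1-x_2) p_2\| \leq \Lambda$. The case $g = V$ gives
\[
q_1 p_2 Z p_1 p_2 = q_1 \big( V * |\ph_t|^2 - U_t \big)(x_1) \, p_1 p_2,
\]
where the term $U_t(x_2)$ has dropped out because $q_1 p_1 = 0$. By Lemma \ref{potential}, therefore,
\begin{equation} \label{Z}
\|Z p_2\| \leq 3\Lambda, \qquad \|q_1 p_2 Z p_1 p_2\| \leq \frac{5\Lambda}{N}.
\end{equation}

Insert $1 = p_1 p_2 + q_1 p_2 + p_1 q_2 + q_1 q_2$ on both sides of $Z$ in $M_{k,\ell}$. Since $Z$ depends only on $x_1$ and $x_2$, it conserves $q_3 + \dots + q_N$. A term with $m$ factors $q$ on the left and $n$ on the right thus vanishes unless $k-m = \ell-n$. This proves the first claim. Using the symmetry between $x_1$ and $x_2$, we also obtain
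\begin{align*}
M_{k,k-2} &= N \langle q_1 q_2 \chi_k, Z p_1 p_2 \chi_{k-2} \rangle, \\
M_{k,k-1} &= 2N \langle q_1 q_2 \chi_k, Z q_1 p_2 \chi_{k-1} \rangle + 2N \langle q_1 p_2 \chi_k, Z p_1 p_2 \chi_{k-1} \rangle.
\end{align*}
By \eqref{count} and \eqref{Z},
\begin{align*}
|M_{k,k-2}| &\leq N \cdot \frac{k}{N} \cdot 3\Lambda \, a_k a_{k-2}, \\
|M_{k,k-1}| &\leq 2N \bigg( \frac{k}{N} \cdot 3\Lambda \cdot \sqrt{\frac{k}{N}} + \sqrt{\frac{k}{N}} \cdot \frac{5\Lambda}{N} \bigg) a_k a_{k-1} \leq 16 \Lambda \frac{k^{3/2}}{\sqrt{N}} \, a_k a_{k-1}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
Write $\gamma - p = (p\gamma p - p) + q\gamma q + q\gamma p + p\gamma q$. Each of the first two terms has trace norm
\[
\Tr q\gamma = \|q_1 \psi\|^2 = \frac{1}{N} \sum_{k=0}^N k a_k^2 \leq \frac{F}{N}.
\]
Each of the last two has trace norm $\|q \gamma \ph_t\|_2$, which is the supremum of $|\langle f, \gamma \ph_t \rangle|$ over unit vectors $f \perp \ph_t$. For such $f$, the operator $J = |\ph_t\rangle\langle f|$ has norm one and satisfies $J = pJq$, so $J_1$ lowers $\N$ by one. By \eqref{count}, \eqref{lower}, and \eqref{Schwarz},
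\[
|\langle f, \gamma \ph_t \rangle| = |\langle \psi, J_1 \psi \rangle| \leq \sum_{k=1}^N |\langle \chi_{k-1}, J_1 q_1 \chi_k \rangle| \leq \frac{1}{N} \sum_{k=1}^N \sqrt{Nk} \, a_k a_{k-1} \leq \frac{F}{N}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $h = (1-\Delta)^{1/2} + U_t$, so that $i\partial_t \ph_t = h\ph_t$. Since $\ph_t$ is $C^1$ with values in $L^2$, the projections $p$ and $q$ are $C^1$ in operator norm, with $i\partial_t p = [h,p]$ and $i\partial_t q = [h,q]$. By \eqref{Pk} and the product rule, $P_k$ is $C^1$ in operator norm, and $i\partial_t P_k = [\sum_j h_j, P_k]$ as forms on $H^{1/2}(\bR^{3N})$. Hence $a_k^2 = \langle \psi, P_k \psi \rangle$ is $C^1$, and
\[
\frac{d}{dt} a_k^2 = 2 \im \Big\langle \chi_k, \Big( H_N^{\alpha} - \sum_{j=1}^N h_j \Big) \psi \Big\rangle = N \im \langle \chi_k, Z \psi \rangle = \sum_{\ell=0}^N \im M_{k,\ell}.
\]
In the second step, the kinetic energies cancel and we used the symmetry of $\chi_k$ and $\psi$. Since $M$ is Hermitian, it follows that
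\begin{equation} \label{derivative}
F' = \sum_{\ell < k} (w_k - w_{\ell}) \im M_{k,\ell}.
\end{equation}

By Lemma \ref{matrix}, only $\ell = k-1$ and $\ell = k-2$ contribute. In the first case, the parity changes and $|w_k - w_{k-1}| \leq N + 7k^2$. Using $k \leq N$ and \eqref{lower}, we get
\[
|w_k - w_{k-1}| \frac{k^{3/2}}{\sqrt{N}} \leq \sqrt{N} k^{3/2} + 7k^3 \leq 8 \sqrt{w_k w_{k-1}}.
\]
In the second case, the parity is unchanged and the term $N$ in the weight cancels, so that
\[
|w_k - w_{k-2}| \, k = (6k^2+2) k \leq 7k^3 \leq 14 \sqrt{w_k w_{k-2}}.
\]
Inserting Lemma \ref{matrix} and these two bounds into \eqref{derivative}, and summing with \eqref{Schwarz}, we find
\[
|F'| \leq (16 \cdot 8 + 3 \cdot 14) \Lambda F = 170 \Lambda F. \qedhere
\]
\end{proof}

\section{Properties of the Hartree Dynamics} \label{sec:dyn}

The following propagation of regularity was used for Theorem \ref{thm2}. It is known \cite{Len, MS}, and we include the proof for completeness.

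\begin{lem} \label{regularity}
Let $\ph \in H^1(\bR^3)$ and assume \eqref{kappa}. Then $\ph_t$ is an $H^1$ solution on $[-T,T]$, and there
\begin{equation}
\|\ph_t\|_{H^1} \leq e^{c|\lambda|\kappa^2|t|} \|\ph\|_{H^1}
\end{equation}
with a universal constant $c$.
\end{lem}

\begin{proof}
Consider times $|t| \leq T$ at which the $H^1$ solution exists, and let $c$ denote universal constants. Kato's inequality gives $\|U_t\|_{\infty} \leq c|\lambda|\kappa^2$. The Hardy--Littlewood--Sobolev inequality and the embedding $H^{1/2} \subset L^3$ give
\[
\|\nabla U_t\|_3 \leq |\lambda| \, \big\| |\cdot|^{-2} * |\ph_t|^2 \big\|_3 \leq c|\lambda| \|\ph_t\|_3^2 \leq c|\lambda|\kappa^2.
\]
By the Sobolev inequality,
\[
\|\nabla (U_t \ph_t)\|_2 \leq \|U_t\|_{\infty} \|\nabla \ph_t\|_2 + \|\nabla U_t\|_3 \|\ph_t\|_6 \leq c|\lambda|\kappa^2 \|\nabla \ph_t\|_2.
\]
The free evolution is unitary and commutes with $\nabla$. Duhamel's formula and Gronwall's lemma thus yield $\|\nabla \ph_t\|_2 \leq e^{c|\lambda|\kappa^2|t|} \|\nabla \ph\|_2$. This proves the bound, which in turn excludes blowup of the $H^1$ norm in $[-T,T]$.
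\end{proof}

This completes the proofs of both theorems. We end by showing that the bound in Theorem \ref{thm1} cannot depend on $t$ through $\nu(t)$ alone.

\begin{prop} \label{time}
Let $0 < \lambda < \lc$. There is a normalized $\ph \in H^1(\bR^3)$ for which $\nu(t)$ is constant and
\begin{equation} \label{sup}
\sup_{N > N_0} \, \sup_{t \geq 0} \, N \Tr \Big| \gamma_{N,t}^{(1)} - |\ph_t\rangle\langle\ph_t| \Big| = \infty.
\end{equation}
\end{prop}

\begin{proof}
By \cite[Theorem 1 and Section 2.1]{FJL}, for every $v \in \bR^3$ with $\lambda < (1-|v|)\lc$, equation \eqref{Hartree} has a traveling wave solution $e^{i\mu_v t} Q_v(x-vt)$ with $\mu_v \in \bR$, $Q_v \in H^{1/2}$, and $\|Q_v\|_2 = 1$. The equation and Kato's inequality give $((1-\Delta)^{1/2} + iv \cdot \nabla) Q_v \in L^2$. Since $|v| < 1$, it follows that $Q_v \in H^1$, and $\nu(t)$ is constant for $\ph = Q_v$.

Suppose that the supremum in \eqref{sup} is finite for every $Q_v$. Then it is bounded by a common number $B$ for uncountably many $v$. Fix $N > \max\{N_0, 4B\}$. Since $L^2$ is separable, two of these velocities $v \neq v'$ satisfy $\|Q_v - Q_{v'}\|_2 \leq 1/(4N)$, and hence $\|Q_v^{\otimes N} - Q_{v'}^{\otimes N}\| \leq 1/4$. By unitarity, the two marginal densities stay within trace distance $1/2$ for all $t$. The projections onto the two traveling waves then stay within trace distance $1/2 + 2B/N \leq 1$. But the overlap of the two waves tends to zero as $t \to \infty$, so this distance tends to $2$, a contradiction.
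\end{proof}

\end{document}
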